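\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hess}{\mathrm{D}^2}
\newcommand{\nG}{\nabla^{\Gamma}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
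\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Smooth stochastic mean curvature flow of graphs]{Uniqueness, smoothness and sharp large-time behavior for a stochastic mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean curvature flow of periodic graphs, forced in normal direction by a spatially constant white noise. In every dimension, for every noise intensity and for every continuous initial datum we prove that there is exactly one solution which is strong in both the probabilistic and the PDE sense. Almost surely it is $C^\infty$ in space at all positive times and equals the stochastic viscosity solution of Lions and Souganidis. In particular, the martingale solutions of Dabrock, Hofmanov\'a and R\"oger are unique and smooth. Up to a random constant, the solution approaches the driving Brownian motion at the optimal rate $e^{-4\pi^2t}$, with a prefactor that does not depend on the noise. The proof rests on a maximum principle for functions of the normal and of a point on a parallel surface, which leads to a pathwise H\"older estimate for the gradient.
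\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of hypersurfaces in $\R^{n+1}$ moves by mean curvature if its normal velocity equals its mean curvature $H$. Compact surfaces develop singularities under this flow, whereas Lipschitz graphs become smooth and remain so for all times \cite{EH89,EH91}. In this paper we ask whether the second statement survives when the normal velocity is $H+\sigma\dot W$, where $W$ is a real Brownian motion and $\sigma\in\R$. For the graph of a function $u$ on the flat torus $\T^n$ this law is the Stratonovich equation
\begin{equation}\label{eq:smcf}
  \mathrm{d}u = Q(\nabla u)\dv\big(v(\nabla u)\big)\dd t+\sigma Q(\nabla u)\circ\mathrm{d}W,
\end{equation}
where $Q(p)=\sqrt{1+|p|^2}$ and $v(p)=p/Q(p)$.

The noise term alone produces corners in finite time. Moreover, \eqref{eq:smcf} is invariant in law under the parabolic rescaling, which changes neither $\sigma$ nor the size of the gradient. Thus the noise does not become weaker on small scales, and a gradient bound does not make it a perturbation of the diffusion.

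Lions and Souganidis \cite{LS98a,LS98b,Sou19} developed a theory of stochastic viscosity solutions that applies to \eqref{eq:smcf}. It gives a unique continuous solution, but no second derivatives. Smooth solutions were constructed up to a random positive time by Dirr, Luckhaus and Novaga \cite{DLN}; see \cite{XZ} for a recent short-time result with more general noise, and \cite{SY} for the selection of a unique evolution by the noise. For $n=1$ there are well-posedness theories based on variational methods \cite{EvR,GR} and on entropy solutions for the slope \cite{DG}. For $n=2$ weak martingale solutions were found in \cite{HRvR}.

The closest earlier work is that of Dabrock, Hofmanov\'a and R\"oger \cite{DHR}. For $\sigma=1$, any $n$ and uniformly Lipschitz initial data they construct martingale solutions with bounded gradient and square integrable Hessian, and show that $u-W$ converges to a random constant. They leave open whether these solutions are unique and whether they are viscosity solutions. Existence of martingale solutions was later obtained for spatially colored noise \cite{Dab} and for a model with thermal noise \cite{WZ}. Gassiat, Gess, Lions and Souganidis \cite{GGLS} proved that viscosity solutions with continuous data become spatially constant, without a rate. For $n=1$ they also obtained exponential decay of the gradient after a random time, with a random prefactor. For the noise $|\nabla u|^2\circ\mathrm{d}W$, Gassiat and Gess \cite{GG} proved bounds on second derivatives and showed that, for a degenerate diffusion, their validity can depend on the noise intensity.

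We answer both questions of \cite{DHR} affirmatively and show that no singularities occur. For all $n$, all $\sigma$ and all continuous initial data, \eqref{eq:smcf} has a unique solution on any given stochastic basis. It is the viscosity solution, and almost surely it is smooth in space at all positive times simultaneously. We also determine the optimal exponential rate of convergence as $t\to\infty$.

The main step is a H\"older estimate for the gradient of \emph{every} solution with bounded gradient and square integrable Hessian. Let $X$ be a point of the graph with normal $\nu$. The noise moves $X$ along $\nu$ and does not turn $\nu$, so it leaves the pair $(X-\sigma W\nu,\nu)$ unchanged. We prove a maximum principle for functions of this pair. The price for using $X-\sigma W\nu$ in place of $X$ consists of error terms at most quadratic in the curvature, and these are absorbed by a convex function of $\nu$. Barrier arguments then show that the range of $\nabla u$ shrinks by a fixed factor on each scale on which the Brownian path behaves well. Almost surely, at every time, at least half of the scales are of this kind.

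Several ingredients are borrowed. Testing with supermartingales of the gradient follows \cite{DHR}. Removing the noise by passing to parallel surfaces goes back to \cite{LS98a,DLN}. Absorbing curvature terms by a function of the normal is due to Ecker and Huisken \cite{EH91}, and shrinking the range of a vector-valued solution is in the spirit of Caffarelli \cite{Caf}. Our gradient bounds use the two-point method of Andrews and Clutterbuck \cite{AC}, which turns out to be insensitive to the noise. We do not treat discontinuous initial data or space-dependent noise.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:results} states the results. Local solutions are constructed in Section~\ref{sec:local}. Section~\ref{sec:apriori} contains the maximum principle and the H\"older estimate. We deduce smoothness and uniqueness in Section~\ref{sec:smooth}, global existence in Section~\ref{sec:global} and the large-time behavior in Section~\ref{sec:large}. An It\^o formula and two lemmas from real analysis are proved in the appendices.

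\section{Notation}\label{sec:notation}

\subsection*{Functions}
Functions on $\T^n=\R^n/\Z^n$ are identified with periodic functions on $\R^n$. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the norms of $L^2(\T^n)$ and $L^\infty(\T^n)$, and $\osc f=\sup f-\inf f$. The open ball in $\R^n$ is $B_R(x)$, and $B_R=B_R(0)$. For matrices we put $M:N=\sum_{i,j}M_{ij}N_{ij}$ and $|M|^2=M:M$. A bound for $\nabla u$ on a space-time set is meant for every $t$ and almost every $x$.

\subsection*{Coefficients}
For $p\in\R^n$ let
\[
  a(p)=\Id-v(p)\otimes v(p),\qquad \bar a(p)=a(p)+\tfrac{\sigma^2}{2}\,v(p)\otimes v(p).
\]
Then $Q(\nabla u)\dv(v(\nabla u))=a(\nabla u):\hess u$ and $a(p)^{-1}=\Id+p\otimes p$. In particular
\[
  \lambda\Id\le a(p)\le\Id\quad\text{for }|p|\le L,\qquad\text{where }\lambda=(1+L^2)^{-1}.
\]

\subsection*{Geometry of graphs}
On the graph $\Gamma$ of $u$ we write $X=(x,u(x))$, $p=\nabla u(x)$ and $\nu=\nu(p)=(-p,1)/Q(p)$. The area measure is $\mathrm{d}\cH^n=Q(p)\dd x$. We denote by $\nG$ and $\Delta_\Gamma$ the tangential gradient and the Laplace--Beltrami operator, and by $E_1,\dots,E_n$ an orthonormal tangent frame. The shape operator $A$ is given by $\nG_i\nu=-AE_i$. We have
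\begin{equation}\label{eq:A}
  H=\tr A=\dv(v(\nabla u)),\qquad H^2\le n|A|^2,\qquad |A|\le|\hess u|\le Q^3|A|.
\end{equation}
If $\Gamma$ moves with velocity $H\nu$, then (see \cite{EH89})
\begin{equation}\label{eq:mcf}
  (\partial_t-\Delta_\Gamma)X=0,\qquad(\partial_t-\Delta_\Gamma)\nu=|A|^2\nu,\qquad\partial_t\,\mathrm{d}\cH^n=-H^2\dd\cH^n .
\end{equation}

\subsection*{Parallel surfaces}
Let $\phi\in C^\infty(\T^n)$ and $|s|\,\|\hess\phi\|_\infty<1$. The points $X+s\nu$ form the graph of a smooth function $S_s\phi$, namely
\begin{equation}\label{eq:parallel}
  (S_s\phi)\big(x-sv(\nabla\phi(x))\big)=\phi(x)+s/Q(\nabla\phi(x)).
\end{equation}
The two graphs have the same normal at corresponding points. The area element is multiplied by $\det(\Id-sA)$, and the mean curvature becomes $\tr[A(\Id-sA)^{-1}]$. Furthermore $\partial_sS_s\phi=Q(\nabla S_s\phi)$, and $S_sS_{s'}=S_{s+s'}$ where defined.

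\subsection*{Stochastic processes}
We fix a stochastic basis $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with a complete right-continuous filtration and a real $(\F_t)$-Brownian motion $W$. The letter $\cM$ stands for a continuous local martingale that may change from line to line.

\section{Results}\label{sec:results}

The It\^o form of \eqref{eq:smcf} is
\begin{equation}\label{eq:ito}
  \mathrm{d}u=\bar a(\nabla u):\hess u\dd t+\sigma Q(\nabla u)\dd W .
\end{equation}
Our solution concept is that of \cite{DHR}, localized so as to allow continuous data and stopping times.

\begin{definition}\label{def:sol}\
\begin{enumerate}[(i)]
\item Let $\tau$ be a bounded stopping time. A \emph{solution up to $\tau$} is an adapted process $u=u(\cdot\wedge\tau)$ with continuous paths in $C(\T^n)$ such that for every $t_1>0$, almost surely on $\{t_1<\tau\}$,
\[
  \nabla u\in L^\infty((t_1,\tau)\times\T^n),\qquad\hess u\in L^2((t_1,\tau)\times\T^n),
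\]
and \eqref{eq:ito} holds on $[t_1,\tau]$ in integrated form in $L^2(\T^n)$.
\item A \emph{strong solution} is a process $u$ such that $u(\cdot\wedge T)$ is a solution up to $T$ for every $T>0$.
\end{enumerate}
\end{definition}

For a smooth path $\xi\colon[0,\infty)\to\R$ and $u_0\in C(\T^n)$ we denote by $u^\xi$ the viscosity solution of
\begin{equation}\label{eq:xi}
  \partial_tu=a(\nabla u):\hess u+Q(\nabla u)\,\dot\xi,\qquad u(0)=u_0.
\end{equation}
The stochastic viscosity solution of \eqref{eq:smcf} is characterized as the locally uniform limit of $u^{\xi_k}$ for smooth paths $\xi_k\to\sigma W$, see \cite{LS98a,LS98b,Sou19}.

\begin{theorem}[Well-posedness and smoothness]\label{thm:main}
Let $n\ge1$ and $\sigma\in\R$, and let $u_0$ be an $\F_0$-measurable random variable in $C(\T^n)$.
\begin{enumerate}[(i)]
\item There is a strong solution $u$ of \eqref{eq:smcf} with $u(0)=u_0$, and it is unique up to indistinguishability. For any two strong solutions $u,\tilde u$ the function $t\mapsto\max(u-\tilde u)(t)$ is almost surely non-increasing.
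\item Almost surely $u\in C((0,\infty);C^\infty(\T^n))$.
\item Almost surely $u^{\xi_k}\to u$ locally uniformly on $[0,\infty)\times\T^n$, for every sequence of smooth paths $\xi_k$ converging locally uniformly to $\sigma W$. Hence $u$ is the stochastic viscosity solution.
\item With an absolute constant $C$, almost surely
\[
  \|\nabla u(t)\|_\infty\le C\exp\Big(\frac{(\osc u_0)^2}{2t}\Big)\quad\text{for all }t>0.
\]
If $\|\nabla u_0\|_\infty\le L$ almost surely, then $\sup_t\|\nabla u(t)\|_\infty\le L$ almost surely and
\[
  \E\int_0^\infty\|\hess u\|_2^2\dd t\le(1+L^2)^{3+n\sigma^2/4}.
\]
\end{enumerate}
\end{theorem}

Let $\sigma=1$ and let the initial law be supported in $\{\|\nabla z\|_\infty\le L\}$. By \cite[Remark 3.4 and Theorem 3.5]{DHR}, every martingale solution in the sense of that paper is continuous, has bounded gradient and has a square integrable Hessian. It is therefore a strong solution on its own stochastic basis, and we obtain:

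\begin{corollary}
The martingale solutions of \cite[Theorem 3.5]{DHR} are pathwise unique and unique in law. They are smooth in space for $t>0$ and coincide with the stochastic viscosity solution.
\end{corollary}

\begin{theorem}[Large-time behavior]\label{thm:large}
Let $u$ be the solution from Theorem~\ref{thm:main}. There is a real random variable $\alpha$ such that almost surely
\[
  \|u(t)-\sigma W(t)-\alpha\|_{W^{1,\infty}(\T^n)}\le C(n,\osc u_0)\,e^{-4\pi^2t}\quad\text{for all }t\ge1,
\]
where $C(\cdot,\cdot)$ is a deterministic function that does not depend on $\sigma$. The rate is optimal for all $n$ and $\sigma$: if $u_0(x)=\delta\cos(2\pi x_1)$ and $\delta>0$ is small, then
\[
  \E\|u(t)-\sigma W(t)-\alpha\|_\infty\ge\tfrac\delta4\,e^{-4\pi^2t}\quad\text{for all }t\ge0.
\]
\end{theorem}

\begin{remark}
The proof begins with regularity. We show that the gradient of any solution up to $\tau$ is H\"older continuous in space for positive times, uniformly up to $\tau$ (Proposition~\ref{prop:holder}). This breaks the scale invariance, and energy estimates then give smoothness (Proposition~\ref{prop:smooth}). Smooth solutions obey the comparison principle, which yields uniqueness. Since smoothness holds at the time $\tau$ itself, local solutions cannot blow up, which yields existence.
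\end{remark}

\section{Existence of local solutions}\label{sec:local}

We first consider \eqref{eq:xi} with smooth $\xi$ and smooth $u_0$. By the classical maximum principle, $\max(u-\tilde u)$ is non-increasing for any two smooth solutions. Comparing $u$ with its translates and with $\xi(t)$, we see that $\|\nabla u(t)\|_\infty$ and $\osc u(t)$ are non-increasing. The equation is thus uniformly parabolic, and $u^\xi$ is a global smooth solution by the standard quasilinear theory \cite{LSU}. The map $u_0\mapsto u^\xi$ is a contraction in the supremum norm, and its continuous extension to $C(\T^n)$ gives the viscosity solution.

\begin{proposition}[Gradient bounds]\label{prop:gradient}
Let $\xi$ be smooth, $u_0\in C(\T^n)$ and $u=u^\xi$. With an absolute constant $C$,
\begin{equation}\label{eq:grad1}
  \|\nabla u(t)\|_\infty\le C\exp\big((\osc u_0)^2/(2t)\big)\quad\text{for }t>0.
\end{equation}
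If $\|\nabla u_0\|_\infty\le L$, then for $t\ge0$ and $i=1,\dots,n$
\begin{equation}\label{eq:grad2}
  \|\nabla u(t)\|_\infty\le L,\qquad\|\partial_iu(t)\|_\infty\le\sinh(\pi L/2)\,e^{-4\pi^2t}.
\end{equation}
\end{proposition}

\begin{proof}
By approximation we may assume that $u_0$ is smooth and not constant. We follow \cite{AC}, one direction at a time. Fix a unit vector $e$, put $D(x,h,t)=u(x+he,t)-u(x,t)$, and let $\psi(h,t)$ satisfy
\begin{equation}\label{eq:1d}
  \psi_t\ge\frac{4\psi_{hh}}{1+\psi_h^2}.
\end{equation}
Suppose that $D-\psi$ has a local maximum with respect to $(x,h)$. At this point $\nabla u(x+he)=\nabla u(x)=:p$ and $p\cdot e=\psi_h$. The matrix $N=\hess u(x+he)-\hess u(x)$ is non-positive, and varying along $(x-se,h+2s)$ gives $e\cdot Ne\le4\psi_{hh}$. Since $a(p)^{-1}=\Id+p\otimes p$, the Cauchy--Schwarz inequality shows that $a(p)\ge e\otimes e/(1+(p\cdot e)^2)$. The terms containing $\dot\xi$ cancel, so
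\[
  \partial_tD=a(p):N\le\frac{4\psi_{hh}}{1+\psi_h^2}\le\psi_t.
\]
By the usual first-contact argument, $D\le\psi$ holds on a domain in the $(h,t)$-plane once it holds on its parabolic boundary.

For \eqref{eq:grad2} let $e$ be a coordinate vector or its negative, and take
\[
  \psi(h,t)=\tfrac1\pi\arsinh\big(\sinh(\pi L/2)\,e^{-4\pi^2t}\sin\pi h\big),\qquad0\le h\le1.
\]
This is a rescaling of an explicit solution of the curve shortening flow \cite{NIW}, and it satisfies \eqref{eq:1d} with equality. Both $D$ and $\psi$ vanish for $h\in\{0,1\}$. As $\psi(\cdot,0)$ is concave with $\psi(\frac12,0)=L/2$, we have $\psi(h,0)\ge L\min(h,1-h)\ge D(x,h,0)$. Hence $D\le\psi$. Divide by $h$ and let $h\to0$.

For \eqref{eq:grad1} let $M=\osc u_0$ and $g(z,t)=t^{-1/2}e^{-z^2/(8t)}$, and define
\[
  \Theta(z,t)=cM^2\big(g(2M-z,t)-g(2M+z,t)\big),\qquad0\le z\le M,\quad0<t\le M^2/12.
\]
Then $\Theta_t=2\Theta_{zz}$, and $\Theta_{zz}\ge0$ because $g_{zzz}\le0$ for $z\ge\sqrt{12t}$. Since $z^2|g_z|$ is bounded, $0<\Theta_z\le1$ for a small absolute constant $c$. Therefore the inverse function $\psi(\cdot,t)$ of $\Theta(\cdot,t)$ satisfies
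\[
  \psi_t=-\frac{2\Theta_{zz}}{\Theta_z}\ge-\frac{4\Theta_{zz}}{\Theta_z(1+\Theta_z^2)}=\frac{4\psi_{hh}}{1+\psi_h^2},\qquad0\le h\le\Theta(M,t).
\]
At the two endpoints $D\le\psi$, because $D\le M$. For small $t$ the inequality holds for all these $h$, because $\Theta_z\to0$ uniformly as $t\to0$. Thus $D\le\psi$ and
\[
  e\cdot\nabla u\le1/\Theta_z(0,t)=c^{-1}(t/M^2)^{3/2}e^{M^2/(2t)}.
\]
For $t>M^2/12$ we use that $\|\nabla u(t)\|_\infty$ is non-increasing.
\end{proof}

The next construction is that of \cite{DLN}, written for graphs.

\begin{proposition}[Local solutions]\label{prop:local}
Let $u_0$ be $\F_0$-measurable with values in $C^\infty(\T^n)$, and let $M\in\N$. There is a solution $u$ up to a stopping time $\tau_M$, with $u(0)=u_0$ and continuous paths in $C^\infty(\T^n)$, such that $\tau_M$ is the first time $t$ at which
\[
  \max\big\{t,\ \|u(t)\|_{C^3},\ [\sigma W]_{C^{1/3}([0,t])}\big\}\ge M.
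\]
Almost surely $u^{\xi_k}\to u$ uniformly on $[0,\tau_M]\times\T^n$ whenever the smooth paths $\xi_k$ converge locally uniformly to $\sigma W$.
\end{proposition}

\begin{proof}
Let $\|\phi_0\|_{C^3}\le M$ with $\phi_0$ smooth, and let $r$ be a path with $r(0)=0$ and $[r]_{C^{1/3}}\le M$. Consider
\begin{equation}\label{eq:phi}
  \partial_t\phi=Q(\nabla\phi)\tr\big[A(\Id-r(t)A)^{-1}\big],\qquad\phi(0)=\phi_0,
\end{equation}
where $A$ belongs to the graph of $\phi$. While $|r|\,|\hess\phi|<1$, the right-hand side has the form $a(\nabla\phi):\hess\phi+rF(r,\nabla\phi,\hess\phi)$ with $F$ smooth. We freeze the coefficient at $a(\nabla\phi_0)$ and work in a ball of the parabolic H\"older space $C^{5/2,5/4}(\T^n\times[0,\delta])$. On such a ball the $C^{1/2,1/4}$-norms of $r$ and of $\nabla\phi-\nabla\phi_0$ tend to zero as $\delta\to0$. The Schauder estimates \cite{LSU} and the contraction principle therefore give a unique solution on $[0,\delta]$, with $\delta=\delta(n,M)$ and $|r|\,|\hess\phi|\le\frac12$; compare \cite[Section 8.5]{Lun}. Differentiating the equation in $x$ shows that $\phi\in C^1([0,\delta];C^\infty)$. Moreover $\phi(t)$ depends only on $(\phi_0,r|_{[0,t]})$, and it does so continuously.

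Let $U(s,t)=S_s\phi(t)$. Differentiating \eqref{eq:parallel} in $t$ and using $\nu\cdot\partial_t\nu=0$ shows that $\partial_tU$ and $\partial_t\phi$ agree at corresponding points. Hence \eqref{eq:phi} says that
\begin{equation}\label{eq:U}
  \partial_tU=a(\nabla U):\hess U\quad\text{at }s=r(t).
\end{equation}
We also have $\partial_sU=Q(\nabla U)$ and $\partial_s^2U=v(\nabla U)\cdot\hess U\,v(\nabla U)$.

Now take $\phi_0=u_0$ and $r=\sigma W$, stopped when its H\"older seminorm reaches $M$. The field $U$ is adapted, $C^1$ in $t$ and smooth in $s$. By It\^o's formula, $u(t)=U(\sigma W(t),t)$ solves \eqref{eq:ito} on $[0,\delta\wedge\tau_M]$. We restart at the times $t_i=i\delta<\tau_M$, with $\phi_0=u(t_i)$ and $r=\sigma(W-W(t_i))$, and reach $\tau_M$ after finitely many steps.

For the last assertion fix $\omega$, let $d_k=\sup_{[0,M]}|\xi_k-\sigma W|$, and for large $k$ put
\[
  \psi_k(t)=S_{\xi_k(t)-\sigma W(t)}u(t).
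\]
On the $i$-th interval $\psi_k(t)=U(\xi_k(t)-\sigma W(t_i),t)$. So $\psi_k$ is continuous and piecewise $C^1$ in time, and by \eqref{eq:U}
\[
  \big|\partial_t\psi_k-a(\nabla\psi_k):\hess\psi_k-Q(\nabla\psi_k)\dot\xi_k\big|\le C(\omega)\,d_k.
\]
The classical maximum principle gives $|u^{\xi_k}-\psi_k|\le C(\omega)d_k$. Since also $|\psi_k-u|\le C(\omega)d_k$, the claim follows.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section $u$ is any solution up to a bounded stopping time $\tau$. We prove two estimates.

\begin{proposition}[Hessian bound]\label{prop:hessian}
Let $t_1>0$ and $\Omega'\in\F_{t_1}$, and assume that $\|\nabla u(t_1)\|_\infty\le L$ on $\Omega'$. Then
\[
  \E\Big[1_{\Omega'}\int_{t_1}^{\tau\vee t_1}\|\hess u\|_2^2\dd t\Big]\le(1+L^2)^{3+n\sigma^2/4}.
\]
\end{proposition}

\begin{proposition}[H\"older continuity of the gradient]\label{prop:holder}
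Almost surely, for every $t_1\in(0,\tau]$ there is $\beta\in(0,1)$ such that
\[
  \sup_{t_1\le t\le\tau}\|\nabla u(t)\|_{C^\beta(\T^n)}<\infty.
\]
\end{proposition}

\subsection{A maximum principle}

Let $\Gamma$ be a smooth graph over $\R^n$ and $r\in\R$. We put
\[
  Y=X-r\nu,\qquad y=(Y_1,\dots,Y_n)=x+rv(p).
\]
Note that $|y-x|\le|r|$. A $C^2$ function $\zeta=\zeta(Y,p,t)$ defines a function on $\Gamma$. We set
\[
  \cL\zeta=(\partial_t-\Delta_\Gamma)\zeta,
\]
where $\partial_t$ is computed as if $\Gamma$ moved with velocity $H\nu$ and $r$ were constant. By \eqref{eq:mcf},
\begin{equation}\label{eq:L}
  \cL Y=-r|A|^2\nu,\quad\cL\nu=|A|^2\nu,\quad\nG_iY=E_i+rAE_i,\quad\nG_i\nu=-AE_i .
\end{equation}
Together with $\cL t=1$ and the chain rule
\[
  \cL f(\zeta^1,\dots,\zeta^k)=\sum_i\partial_if\,\cL\zeta^i-\sum_{i,j}\partial_i\partial_jf\;\nG\zeta^i\cdot\nG\zeta^j,
\]
this expresses $\cL\zeta$ as a polynomial of degree at most two in $A$. Its coefficients are linear in the first and second derivatives of $\zeta$. No third derivatives of $u$ occur, so the same expression defines $\cL\zeta$ almost everywhere on Lipschitz graphs of class $H^2$.

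The following formula is proved in Appendix~\ref{sec:ito}.

\begin{lemma}[It\^o formula]\label{lem:ito}
Let $t_1>0$ and $r(t)=\sigma(W(t)-W(t_1))$, and let $\Gamma(t)$ be the graph of $u(t)$ over $\R^n$. Let $\Psi(Y,p,t)$ be a $C^2$ function that vanishes for large $|y|$. Then $\cI(t)=\int_{\Gamma(t)}\Psi\dd\cH^n$ is continuous on $[t_1,\tau]$ and
\[
  \mathrm{d}\cI=\int_{\Gamma}\Big(\cL\Psi-H^2\Psi+\frac{\sigma^2}{2}\big(H^2-|A|^2\big)\Psi\Big)\dd\cH^n\dd t-\sigma\int_\Gamma H\Psi\dd\cH^n\dd W .
\]
The same holds for $\Psi=\Psi(p)$ if the integrals are taken over one period.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hessian}]
Take $\Psi=Q^m=\nu_{n+1}^{-m}$ with $m=5+n\sigma^2/2$. By \eqref{eq:L} and the chain rule, $\cL\Psi\le-m|A|^2\Psi$. By \eqref{eq:A}, the drift of $\cI$ is at most
\[
  -5\int_{\T^n}Q^{m+1}|A|^2\dd x\le-\|\hess u\|_2^2 .
\]
On $\Omega'$ we have $\cI(t_1)\le(1+L^2)^{(m+1)/2}$. Since $\cI\ge0$, localization and Fatou's lemma give the claim.
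\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
Put $\xi=\sigma W$. Almost surely the following holds for all rational $t_1>0$, all $t_2\in(t_1,\tau]$, all balls $B'\Subset B\subset\R^n$, all $\kappa>0$ and all smooth functions $\zeta(Y,p,t)$, where $Y$ is formed with $r(t)=\xi(t)-\xi(t_1)$. Assume that
\begin{enumerate}[(a)]
\item $\zeta\le-\kappa$ almost everywhere on $\{y\in B\}$ at time $t_1$;
\item $\zeta\le-\kappa$ almost everywhere on $\{y\in B\setminus B',\ t_1<t<t_2\}$;
\item $\cL\zeta\le-\kappa(1+|A|^2)$ almost everywhere on $\{y\in B,\ t_1<t<t_2\}$.
\end{enumerate}
Then, for every $t\in[t_1,t_2]$, we have $\zeta\le0$ almost everywhere on $\{y\in B'\}$.
\end{lemma}

\begin{proof}
Fix a countable set of non-negative functions $\chi\in C_c^\infty(\R^n)$ which contains, for any $B'\Subset B$, a function supported in $B$ and equal to $1$ on $B'$. Let $\chi$ be in this set, let $t_1$ be rational, let $m\ge3$ be an integer, and let $\zeta$ be a polynomial with rational coefficients. Lemma~\ref{lem:ito} with $\Psi=\chi(y)\zeta_+^m$ gives $\mathrm{d}\cI=\cD\dd t+\mathrm{d}\cM$. Let $\theta\ge t_1$ be the first time after which $\int_{t_1}^{t\wedge\tau}\cD_+\dd s$ is positive. On the event $\{t_1<\tau,\ \cI(t_1)=0\}\in\F_{t_1}$, the process $\cI(\cdot\wedge\theta\wedge\tau)$ is a non-negative local supermartingale starting from zero, so it vanishes. Hence, outside one null set and for all these countably many choices,
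\begin{equation}\label{eq:implication}
  \cI(t_1)=0\ \text{ and }\ \cD\le0\text{ a.e. on }(t_1,t_2)\quad\Longrightarrow\quad\cI=0\text{ on }[t_1,t_2].
\end{equation}

Fix $\omega$ outside this null set and assume (a)--(c). On $\{y\in B,\ t_1\le t\le t_2\}$ the variables $(Y,p,t)$ and $r$ stay in compact sets. If $\zeta$ is changed by a function that is small in $C^2$ there, then $\cL\zeta$ changes by a small multiple of $1+|A|^2$, and (a)--(c) persist with $\kappa/2$. It therefore suffices to treat polynomials with rational coefficients.

Choose $\chi$ adapted to $B'\Subset B$. By (a), $\cI(t_1)=0$. By (b), only the set $\{y\in B'\}$ contributes to $\cD$. There $\cL\zeta_+^m\le m\zeta_+^{m-1}\cL\zeta$, so (c) and \eqref{eq:A} give
\[
  \cD\le\int_{\{y\in B'\}}\zeta_+^{m-1}|A|^2\Big(-m\kappa+\frac{n\sigma^2}{2}\zeta_+\Big)\dd\cH^n .
\]
As $\zeta$ is bounded on this set, $\cD\le0$ for large $m$, and \eqref{eq:implication} applies.
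\end{proof}

All our barriers are built from the next two inequalities.

\begin{lemma}\label{lem:calc}
For every $q\in\R^n$ and every smooth function $\eta=\eta(y,t)$,
\begin{gather}
  \cL e^{|p-q|^2}\le-|A|^2,\label{eq:convex}\\
  \big|\cL\eta-\partial_t\eta+a(p):\hess\eta\big|\le C(n)\big(|\nabla\eta|+|\hess\eta|\big)(|r|+r^2)\big(|A|+|A|^2\big).\label{eq:eta}
\end{gather}
\end{lemma}

\begin{proof}
Since $p_k=-\nu_k/\nu_{n+1}$, \eqref{eq:L} gives $\cL p_k=-2\nG\log Q\cdot\nG p_k$. Also $|\nG\log Q|\le\frac12|\nG p|$, and $|A|\le|\nG p|$ because $p\mapsto\nu(p)$ is $1$-Lipschitz. For $h=|p-q|^2$ we obtain
\begin{align*}
  e^{-h}\cL e^h&=-2\nG\log Q\cdot\nG h-2|\nG p|^2-|\nG h|^2\\
  &\le|\nG p|\,|\nG h|-2|\nG p|^2-|\nG h|^2\le-|\nG p|^2,
\end{align*}
which proves \eqref{eq:convex}. The horizontal parts $E_i'$ of the $E_i$ satisfy $\sum_iE_i'\otimes E_i'=a(p)$. Thus \eqref{eq:eta} follows from \eqref{eq:L} and the chain rule.
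\end{proof}

\subsection{Decay of the oscillation of the gradient}

This subsection is deterministic. Fix $L\ge1$. Let $u$ be a continuous function on $\R^n\times[t_-,t_+]$ with $|\nabla u|\le L$ and $\hess u\in L^2_{\mathrm{loc}}$, and let $\xi$ be a continuous path. We call $(u,\xi)$ \emph{admissible} on $[t_-,t_+]$ if the assertion of Lemma~\ref{lem:max} holds for all $t_-\le t_1<t_2\le t_+$ with $t_1$ rational. Admissibility is preserved by adding a constant to $u$ and by the rescaling
\begin{equation}\label{eq:scaling}
  (u,\xi)\mapsto\big(\ell^{-1}u(x_0+\ell x,t_0+\ell^2t),\ \ell^{-1}\xi(t_0+\ell^2t)\big)
\end{equation}
with $x_0\in\R^n$ and rational $t_0$ and $\ell>0$.

We first show that a flat graph acquires an almost constant gradient if the noise is small for a short time.

\begin{lemma}\label{lem:flat}
There is a rational $\eps=\eps(n,L)\in(0,\frac12)$ with the following property. Let $(u,\xi)$ be admissible on $[0,\eps]$, let $0<\rho\le L$ and $|q|\le L$, and assume that
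\begin{gather*}
  |\nabla u-q|\le2\rho\ \text{ on }B_3\times[0,\eps],\qquad\osc_{B_3}\big(u(x,0)-q\cdot x\big)\le\eps\rho,\\
  |\xi(t)-\xi(0)|\le\eps^3\ \text{ on }[0,\eps].
\end{gather*}
Then $|\nabla u(\cdot,\eps)-q|\le\rho/10$ on $B_\eps$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $n$ and $L$. Assume $u(0,0)=0$ and put
\[
  r=\xi-\xi(0),\qquad b=(-q,1),\qquad Z=b\cdot Y,\qquad w=u-q\cdot x-rQ(q).
\]
On $B_3\times[0,\eps]$ we have
\begin{equation}\label{eq:Zw}
  |Z-w|=|r|\,Q(q)\big(1-\nu(p)\cdot\nu(q)\big)\le C\eps^3\rho .
\end{equation}
Let $t_2\in(0,\eps]$ be maximal such that $|w(0,t)|\le\rho$ on $[0,t_2]$. Then $|Z|\le C\rho$ on $B_3\times[0,t_2]$, and this set contains $\{|y|<2,\ t\le t_2\}$. All estimates below are made on the latter set.

We have $\sum_i(b\cdot E_i)^2=(p-q)\cdot a(p)(p-q)\ge\lambda|p-q|^2$. Hence \eqref{eq:L} yields
\[
  \cL Z^2=2Z\cL Z-2|\nG Z|^2\le-\lambda|p-q|^2+C\eps^3|A|^2 .
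\]
Let $P=e^{|p-q|^2}-1$, so that $|p-q|^2\le P\le e^{4L^2}|p-q|^2$. Let $\psi=|y|^2+(2n+5)t+\eps$. Then
\[
  \partial_t\psi^2-a(p):\hess\psi^2\ge2\psi(2n+5)-4n\psi-8|y|^2\ge2\eps .
\]
With $C_1=e^{4L^2}/\lambda$ we define
\[
  \zeta=(t+\eps^2)P+C_1Z^2-C_2\rho^2\psi^2 .
\]
At $t=0$ we have $r=0$ and $\zeta\le(C-C_2)\eps^2\rho^2$. For $1\le|y|<2$ we have $\zeta\le(C-C_2)\rho^2$. We fix $C_2=C_2(n,L)$ so that both bounds are negative. By Lemma~\ref{lem:calc} and the choice of $C_1$,
\[
  \cL\zeta\le-\eps^2|A|^2+C\eps^3|A|^2-C_2\rho^2\big(2\eps-C\eps^3(1+|A|^2)\big)\le-\tfrac12\eps^2|A|^2-C_2\rho^2\eps
\]
if $\eps$ is small in terms of $n$ and $L$. Admissibility, with $B'=B_1$ and $B=B_2$, gives $\zeta\le0$ on $\{|y|<1,\ t\le t_2\}$. For $x\in B_\eps$ we have $|y|<1$ and $\psi\le C\eps$, so
\begin{equation}\label{eq:bernstein}
  t\,|p-q|^2+Z^2\le C\eps^2\rho^2\quad\text{on }B_\eps\times[0,t_2].
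\end{equation}
By \eqref{eq:Zw} and the continuity of $w$ we get $|w(0,t_2)|\le C\eps\rho<\rho$ for small $\eps$. Therefore $t_2=\eps$. Now \eqref{eq:bernstein} gives $|p-q|^2\le C\eps\rho^2\le\rho^2/100$ at $t=\eps$.
\end{proof}

Next we show that a gain on a small ball spreads. Here the noise may be large.

\begin{lemma}\label{lem:spread}
Let $K\ge1$ and $\ell_0\in(0,1)$. There are $R>\sqrt n$ and $\gamma_1\in(0,1)$, depending only on $n,L,K,\ell_0$, with the following property. Let $t_1\in[-1,-\frac12]$ be rational, let $t^*\in[-\frac14,0]$, and let $(u,\xi)$ be admissible on $[t_1,t^*]$ with $\osc\xi\le K$. Let $0<\rho\le L$, $q'\in\R^n$ and $|x_1|\le\sqrt n$. If
\[
  |\nabla u-q'|\le2\rho\ \text{ on }B_R\times[t_1,t^*],\qquad|\nabla u(\cdot,t_1)-q'|^2\le\tfrac72\rho^2\ \text{ on }B_{\ell_0}(x_1),
\]
then $|\nabla u-q'|\le(2-\gamma_1)\rho$ on $B_1\times[-\frac14,t^*]$.
\end{lemma}

\begin{proof}
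Let $G(z,s)=s^{-\mu}\exp(-|z|^2/(4\lambda s))$ with $\mu=1+n/(2\lambda)$. Direct differentiation shows that
\[
  \partial_sG-a:\hess G\le-G/s\quad\text{whenever }\lambda\Id\le a\le\Id .
\]
Put $R_0=1+K+\sqrt n$ and let $3m_0$ be the minimum of $G$ on $\{|z|\le R_0,\ \frac14\le s\le2\}$. Choose $R_1>R_0$ and $s_0\in(0,1)$ such that $G\le m_0$ on $\{|z|\ge R_1,\ 0<s\le2\}$ and on $\{|z|\ge\ell_0,\ s=s_0\}$. Set
\[
  \eta(y,t)=G(y-x_1,t-t_1+s_0)-2m_0,\qquad B'=B_{R_1}(x_1),\qquad B=B_{R_1+1}(x_1),
\]
and $R=R_0+R_1$. As $|r|\le K$, the condition $y\in B$ implies $x\in B_R$. On $B\times[t_1,0]$ we have
\[
  |\eta|+|\nabla\eta|+|\hess\eta|\le C,\qquad\partial_t\eta-a(p):\hess\eta\le-\kappa_0<0,
\]
with constants depending only on $n,L,K,\ell_0$. Consider
\[
  \zeta=e^{|p-q'|^2}-e^{4\rho^2}+\delta\rho^2\eta .
\]
By Lemma~\ref{lem:calc},
\[
  \cL\zeta\le-|A|^2-\delta\rho^2\kappa_0+C\delta\rho^2\big(|A|+|A|^2\big).
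\]
We use $C\delta\rho^2|A|\le\frac14|A|^2+C^2\delta^2L^2\rho^2$ and $\rho\le L$. For small $\delta=\delta(n,L,K,\ell_0)$ this gives $\cL\zeta\le-\frac12|A|^2-\frac12\delta\rho^2\kappa_0$.

At time $t_1$ we have $y=x$. On $B_{\ell_0}(x_1)$ it holds that $\zeta\le-\frac12\rho^2+C\delta\rho^2\le-\frac14\rho^2$, after decreasing $\delta$. On the rest of $B$ at time $t_1$, and on $\{y\in B\setminus B'\}$ at all times, $\zeta\le-\delta\rho^2m_0$. Admissibility gives $\zeta\le0$ on $\{y\in B'\}$.

If $x\in B_1$ and $t\in[-\frac14,t^*]$, then $|y-x_1|\le R_0$ and $\eta\ge m_0$. Hence $e^{4\rho^2}-e^{|p-q'|^2}\ge\delta m_0\rho^2$, and so $4\rho^2-|p-q'|^2\ge e^{-4L^2}\delta m_0\rho^2$. This is the claim.
\end{proof}

Let $\eps$ be as in Lemma~\ref{lem:flat}, and let $N=N(n,\eps)$ be the number from Lemma~\ref{lem:affine} in Appendix~\ref{sec:real}. That lemma says that a Lipschitz function is flat somewhere on all but $N$ dyadic scales.

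\begin{definition}
Let $K\ge1$ and $I\in\N$. A path $\xi\in C([-1,0])$ is \emph{$(K,I)$-good} if
\begin{enumerate}[(G1)]
\item $\osc\xi\le K$;
\item more than $N$ of the indices $i\in\{1,\dots,I\}$ satisfy
\begin{equation}\label{eq:quiet}
  \sup_{0\le t\le4^{-i}}|\xi(-1+t)-\xi(-1)|\le\eps^32^{-i}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:decay}
There are $R\ge1$ and $\gamma\in(0,1)$, depending only on $n,L,K,I$, with the following property. Let $\xi$ be $(K,I)$-good, let $t^*\in[-\frac14,0]$, and let $(u,\xi)$ be admissible on $[-1,t^*]$. If $\nabla u$ maps $B_R\times[-1,t^*]$ into a closed ball of radius $\rho\in(0,L]$, then it maps $B_1\times[-\frac14,t^*]$ into a closed ball of radius $(1-\gamma)\rho$.
\end{lemma}

\begin{proof}
Take $R$ and $\gamma_1$ from Lemma~\ref{lem:spread} with $\ell_0=\eps2^{-I}$, and let $p_0$ be the center of the given ball. We apply Lemma~\ref{lem:affine} to $u(\cdot,-1)$ on $[0,1]^n\subset B_R$. By (G2) there is an index $i\le I$ for which both its conclusion and \eqref{eq:quiet} hold. With $\ell=2^{-i}$ we thus find a ball $B_{3\ell}(x_1)\subset[0,1]^n$ and a vector $q$ such that
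\[
  |q|\le L,\qquad|q-p_0|\le\rho,\qquad\osc_{B_{3\ell}(x_1)}\big(u(x,-1)-q\cdot x\big)\le\eps\rho\ell .
\]
After the rescaling \eqref{eq:scaling} at $(x_1,-1)$, Lemma~\ref{lem:flat} gives
\[
  |\nabla u(\cdot,t_1)-q|\le\rho/10\quad\text{on }B_{\ell_0}(x_1),\qquad\text{where }t_1=-1+\eps\ell^2.
\]

Put $d=q-p_0$. Let $e$ be a unit vector with $e\cdot d\le\rho/2$, and let $q'=p_0-\rho e$. Then $|\nabla u-q'|\le2\rho$ on $B_R\times[-1,t^*]$, and $|q-q'|^2=|d+\rho e|^2\le3\rho^2$. Since $(\sqrt3+\frac1{10})^2<\frac72$, Lemma~\ref{lem:spread} applies. On $B_1\times[-\frac14,t^*]$ the vector $z=\nabla u-p_0$ therefore satisfies
\[
  e\cdot z\le|\nabla u-q'|-\rho\le(1-\gamma_1)\rho .
\]
Using a countable dense set, we may assume this for all such $e$ simultaneously.

Testing with $e=z/|z|$ leaves two cases. If $|z|\le(1-\gamma_1)\rho$, then $|z-\frac{\gamma_1}2d|\le(1-\frac{\gamma_1}2)\rho$. Otherwise $z\cdot d>\rho|z|/2$, and since $|z|\le\rho$,
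\[
  \big|z-\tfrac{\gamma_1}2d\big|^2\le|z|^2-\tfrac{\gamma_1}2\rho|z|+\tfrac{\gamma_1^2}4\rho^2\le\big(1-\tfrac{\gamma_1}4\big)\rho^2 .
\]
The lemma follows with the center $p_0+\frac{\gamma_1}2d$ and $\gamma=\gamma_1/8$.
\end{proof}

\subsection{Good scales of Brownian motion}

We say that $j\in\N$ is \emph{good for $t_0\ge4^{-j}$} if the path $t\mapsto2^j\sigma W(t_0+4^{-j}t)$ on $[-1,0]$ is $(K,I)$-good.

\begin{lemma}\label{lem:good}
There are $K$ and $I$, depending only on $n,L,\sigma$, such that the following holds almost surely for all $j_0,T\in\N$. If $k$ is large enough and $t_0\in4^{-k}\Z\cap[4^{-j_0},T]$, then at least half of the indices $j\in\{j_0,\dots,k-1\}$ are good for $t_0$.
\end{lemma}

\begin{proof}
Fix $k>j_0$ and $t_0$, and put $k'=k-j_0$. For $j_0\le j<k$ let $Z_j$ be $2^j$ times the oscillation of $\sigma W$ on $[t_0-4^{-j},t_0-4^{-j-1}]$. Let $Z_k$ be $2^k$ times its oscillation on $[t_0-4^{-k},t_0]$. These variables are independent, and $\E e^{Z_j}\le C_0=C_0(\sigma)$ by scaling. The oscillation $O_j$ in (G1) at the scale $j$ satisfies $O_j\le\sum_{i=j}^k2^{j-i}Z_i$, so $\sum_jO_j\le2\sum_iZ_i$. The probability that (G1) fails for more than $k'/4$ indices is therefore at most
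\[
  \P\Big(\sum_iZ_i>Kk'/8\Big)\le C_0^{k'+1}e^{-Kk'/8}\le C_0\,8^{-k'},
\]
provided that $K$ is large.

For $\xi=\sigma W(\cdot+1)$ the event \eqref{eq:quiet} has a positive probability that does not depend on $i$. So it occurs for infinitely many $i$ with positive probability, and then almost surely by Blumenthal's zero-one law. Hence the probability $\pi_I$ that (G2) fails tends to zero as $I\to\infty$. For different $j$, condition (G2) concerns increments on disjoint intervals. It thus fails for more than $k'/4$ indices with probability at most $2^{k'}\pi_I^{k'/4}\le8^{-k'}$, provided that $I$ is large.

There are at most $T4^k$ choices of $t_0$, and $\sum_k4^k8^{-k}<\infty$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Fix $\omega$ such that Lemma~\ref{lem:max} holds and Lemma~\ref{lem:good} holds for every integer $L$. Given $t_1$, choose integers $L$, $j_0$ and $T$ with $|\nabla u|\le L$ on $[t_1/2,\tau]$, $4^{-j_0}\le t_1/2$ and $\tau+1\le T$. Then $(u,\sigma W)$ is admissible on $[t_1/2,\tau]$. Take $K,I$ from Lemma~\ref{lem:good}, take $R,\gamma$ from Lemma~\ref{lem:decay}, and let $J\ge1$ be an integer with $2^J\ge R$.

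Let $k$ be large as in Lemma~\ref{lem:good}. Given $x_0\in\R^n$ and $t^*\in[t_1,\tau]$, let $t_0$ be the smallest point of $4^{-k}\Z$ with $t_0\ge t^*$. For $j_0\le j<k$ define
\[
  \mathcal C_j=B_{R2^{-j}}(x_0)\times[t_0-4^{-j},t^*],\qquad\mathcal C_j'=B_{2^{-j}}(x_0)\times[t_0-4^{-j-1},t^*].
\]
Then $\mathcal C_{j'}\subset\mathcal C_j'$ for $j'\ge j+J$, and $B_{2^{-k}}(x_0)\times\{t^*\}\subset\mathcal C_j'$. There are at least $(k-j_0)/(2J)$ good indices with mutual distances at least $J$. For each of them, the rescaled Lemma~\ref{lem:decay} reduces the radius of a ball containing the values of $\nabla u$ by the factor $1-\gamma$ in passing from $\mathcal C_j$ to $\mathcal C_j'$. Starting from the radius $L$, we find that $\nabla u(\cdot,t^*)$ maps $B_{2^{-k}}(x_0)$ into a ball of radius $L(1-\gamma)^{(k-j_0)/(2J)}$. The threshold for $k$ does not depend on $(x_0,t^*)$, so this is the asserted H\"older bound.
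\end{proof}

\section{Smoothness and uniqueness}\label{sec:smooth}

\begin{proposition}[Smoothness]\label{prop:smooth}
Every solution $u$ up to a bounded stopping time $\tau$ belongs almost surely to $C((0,\tau];C^\infty(\T^n))$.
\end{proposition}

\begin{proof}
Fix $t_1>0$, $\beta\in(0,1)$ and $M\in\N$, and define the stopping time
\[
  \tau'=(\tau\vee t_1)\wedge\inf\Big\{t\ge t_1:\ \|\nabla u(t)\|_{C^\beta}>M\ \text{ or }\int_{t_1}^t\|\hess u\|_2^2\dd s>M\Big\}.
\]
By Proposition~\ref{prop:holder}, almost surely $\tau'=\tau\vee t_1$ for some rational $\beta$ and some $M$. So it suffices to prove the assertion on $(t_1,\tau']$. Constants below are deterministic and may depend on these parameters. We show by induction that
\[
  \mathcal E_k=\E\int_{t_1}^{\tau'}(t-t_1)^k\|\nabla u\|_{H^{1+k\beta}}^2\dd t<\infty\quad\text{for all }k\ge0.
\]
The case $k=0$ follows from the definition of $\tau'$.

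Assume $\mathcal E_k<\infty$ and put $s=1+k\beta$. Let $u_j=\Delta_ju$ be the Littlewood--Paley blocks of $u$, and write $\bar a=\bar a(\nabla u)$ and $v=v(\nabla u)$. Note that $v$ is the derivative of $Q$. By Lemma~\ref{lem:para} with $f=\nabla u$,
\[
  \mathrm{d}u_j=(\bar a:\hess u_j+f_j)\dd t+\sigma(v\cdot\nabla u_j+g_j)\dd W
\]
on $(t_1,\tau')$, where
\begin{equation}\label{eq:errors}
  \sum_{j\ge0}4^{j(s+\beta)}\big(4^{-j}\|f_j\|_2^2+\|g_j\|_2^2\big)\le C\big(1+\|\nabla u\|_{H^s}^2\big).
\end{equation}
The mollification of $\bar a$ on the scale $2^{-j}$ differs from $\bar a$ by $O(2^{-j\beta})$ and has gradient $O(2^{j(1-\beta)})$. Integration by parts and Bernstein's inequality therefore give
\[
  \int_{\T^n}u_j\,\bar a:\hess u_j\le-\int_{\T^n}\nabla u_j\cdot\bar a\nabla u_j+C2^{j(2-\beta)}\|u_j\|_2^2 .
\]
Moreover $2\bar a-\sigma^2v\otimes v=2a(\nabla u)\ge2(1+M^2)^{-1}\Id$. By It\^o's formula and Young's inequality there are $c>0$ and $j_1$ such that for $j\ge j_1$
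\[
  \mathrm{d}\|u_j\|_2^2\le\Big(-c\,4^j\|u_j\|_2^2+C\big(4^{-j}\|f_j\|_2^2+\|g_j\|_2^2\big)\Big)\dd t+\mathrm{d}\cM .
\]
We multiply by $(t-t_1)^{k+1}4^{j(s+\beta)}$, integrate up to $\tau'$, take expectations after localization, and sum over $j\ge j_1$. The derivative of the time weight contributes at most $C\mathcal E_k$, since $\sum_{j\ge j_1}4^{j(s+\beta)}\|u_j\|_2^2\le C\|\nabla u\|_{H^s}^2$. With \eqref{eq:errors} we obtain
\[
  \E\int_{t_1}^{\tau'}(t-t_1)^{k+1}\sum_{j\ge j_1}4^{j(s+\beta+1)}\|u_j\|_2^2\dd t\le C(1+\mathcal E_k).
\]
The remaining blocks of $\nabla u$ are bounded, so $\mathcal E_{k+1}<\infty$.

Finally let $s\ge1$ be arbitrary. Since $\nabla u$ is bounded, the standard product and composition estimates bound the $H^s$-norms of both coefficients in \eqref{eq:ito} by $C(1+\|\nabla u\|_{H^{s+1}})$. For large $k$ the It\^o differential of $(t-t_1)^ku(t)$ thus has coefficients in $L^2(t_1,\tau';H^s)$ almost surely. Hence this process is continuous in $H^s$ on $[t_1,\tau']$.
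\end{proof}

\begin{proposition}[Comparison]\label{prop:comparison}
If $u$ and $\tilde u$ are solutions up to $\tau$, then almost surely $t\mapsto\max(u-\tilde u)(t)$ is non-increasing on $[0,\tau]$.
\end{proposition}

\begin{proof}
Fix $t_1>0$ and let $w=u-\tilde u-\max(u-\tilde u)(t_1)$. By Proposition~\ref{prop:smooth} all functions below are smooth in $x$ on $[t_1,\tau]$. With $p_\theta=\theta\nabla u+(1-\theta)\nabla\tilde u$ put $\tilde a=\int_0^1\bar a(p_\theta)\dd\theta$ and $\tilde v=\int_0^1v(p_\theta)\dd\theta$. Then
\[
  \mathrm{d}w=\big(\dv(\tilde a\nabla w)+b\cdot\nabla w\big)\dd t+\sigma\tilde v\cdot\nabla w\dd W
\]
for an adapted vector field $b$ with continuous paths in $C^\infty$. By Jensen's inequality, $2\tilde a-\sigma^2\tilde v\otimes\tilde v\ge0$. It\^o's formula gives
\begin{align*}
  \mathrm{d}\int_{\T^n}w_+^4&=\int_{\T^n}\Big(-6w_+^2\,\nabla w\cdot(2\tilde a-\sigma^2\tilde v\otimes\tilde v)\nabla w-w_+^4\dv b\Big)\dd t+\mathrm{d}\cM\\
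  &\le\|\dv b\|_\infty\int_{\T^n}w_+^4\dd t+\mathrm{d}\cM .
\end{align*}
Thus $\exp(-\int_{t_1}^t\|\dv b\|_\infty\dd s)\int_{\T^n}w_+^4$ is a non-negative local supermartingale starting from zero, and $w\le0$ on $[t_1,\tau]$. We apply this for all rational $t_1>0$ and use continuity.
\end{proof}

\section{Global existence}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness and comparison follow from Proposition~\ref{prop:comparison}, and (ii) follows from Proposition~\ref{prop:smooth}. It remains to construct a solution with the properties (iii) and (iv).

\emph{Step 1: Smooth initial data.}
By Proposition~\ref{prop:comparison} the local solutions of Proposition~\ref{prop:local} for different $M$ are consistent. The times $\tau_M$ increase to some $\tau_\infty>0$, and we obtain a process $u$ on $[0,\tau_\infty)$. It is the limit of the $u^{\xi_k}$, so $\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty$. We apply Proposition~\ref{prop:hessian} with $\Omega'=\{\|\nabla u_0\|_\infty\le L\}$ and let $M\to\infty$ and $t_1\to0$. Since $L$ is arbitrary, $\int_0^{\tau_\infty}\|\hess u\|_2^2\dd t<\infty$ almost surely.

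Fix $T>0$ and put $\tau=\tau_\infty\wedge T$. By these two bounds, the integrals in \eqref{eq:ito} define a continuous $L^2(\T^n)$-valued extension of $u$ to $[0,\tau]$. By the gradient bound the extension is also continuous in $C(\T^n)$. It is therefore a solution up to $\tau$, and Proposition~\ref{prop:smooth} shows that $\sup_{t\le\tau}\|u(t)\|_{C^3}<\infty$ almost surely. On $\{\tau_\infty\le T\}$ this contradicts the definition of $\tau_M$ for large $M$. Hence $\tau_\infty=\infty$, and $u$ is a strong solution that satisfies (iii).

\emph{Step 2: Continuous initial data.}
Let $u_0^m$ be mollifications of $u_0$, and let $u^m$ be the solutions from Step~1. By comparison, $u^m$ converges almost surely, uniformly on $[0,\infty)\times\T^n$, to a continuous adapted process $u$ with $u(0)=u_0$. Since $u_0\mapsto u^\xi$ is a contraction for every $\xi$, property (iii) passes from $u^m$ to $u$. In particular $u^m$ and $u$ satisfy the bounds of Proposition~\ref{prop:gradient}.

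Let $0<t_1<T$ and $\Omega'=\{\|u_0\|_\infty\le M\}$. On $\Omega'$ we have $|u^m-\sigma W|\le M$ by comparison, and $\nabla u^m$ is bounded on $[t_1,T]$ by a deterministic constant. By Proposition~\ref{prop:hessian} the sequence $u^m$ is bounded in $L^2(\Omega'\times(t_1,T);H^2)$. It converges to $u$ weakly in this space and, by interpolation, strongly in $L^2(\Omega'\times(t_1,T);H^1)$. Consequently, in $L^2(\Omega'\times(t_1,T)\times\T^n)$,
\[
  \bar a(\nabla u^m):\hess u^m\rightharpoonup\bar a(\nabla u):\hess u,\qquad Q(\nabla u^m)\to Q(\nabla u).
\]
We may thus pass to the limit in \eqref{eq:ito}. As $M$, $t_1$ and $T$ are arbitrary, $u$ is a strong solution. The Hessian bound in (iv) follows from Proposition~\ref{prop:hessian} with $t_1\to0$ and $\tau=T\to\infty$.
\end{proof}

\section{Large-time behavior}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $L=C\exp((\osc u_0)^2/2)$ with $C$ from \eqref{eq:grad1}. We apply \eqref{eq:grad1} to $u^{\xi_k}$ at time $1$ and \eqref{eq:grad2} from time $1$ on. By Theorem~\ref{thm:main}(iii), almost surely
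\[
  \|\partial_iu(t)\|_\infty\le\sinh(\pi L/2)\,e^{-4\pi^2(t-1)}\quad\text{for all }t\ge1 .
\]
The process $\sigma W$ is itself a solution. By comparison, $\max(u-\sigma W)$ is non-increasing and $\min(u-\sigma W)$ is non-decreasing. Their difference is $\osc u(t)\le\frac12\sum_i\|\partial_iu(t)\|_\infty$, so they have a common limit $\alpha$, and
\[
  \|u(t)-\sigma W(t)-\alpha\|_\infty\le\osc u(t).
\]
This proves the upper bound.

Now let $u_0=\delta\cos(2\pi x_1)$ with $\delta\le1$. By uniqueness $u$ depends only on $x=x_1$, and \eqref{eq:grad2} gives $|u_x|\le C\delta e^{-4\pi^2t}$. The drift in \eqref{eq:ito} equals
\[
  u_{xx}+\big(\tfrac{\sigma^2}2-1\big)\,\partial_x(u_x-\arctan u_x),
\]
and the noise coefficient is bounded. Hence $c(t)=\E\int_0^1u\cos(2\pi x)\dd x$ satisfies
\[
  c(0)=\delta/2,\qquad|c'(t)+4\pi^2c(t)|\le C(\sigma)\,\delta^3e^{-12\pi^2t}.
\]
For small $\delta$ it follows that $c(t)\ge\frac\delta4e^{-4\pi^2t}$. Since $\cos(2\pi x)$ has mean zero, we also have $c(t)\le\E\|u(t)-\sigma W(t)-\alpha\|_\infty$.
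\end{proof}

\appendix

\section{It\^o formula}\label{sec:ito}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
We write $\cI(t)=\cJ(u(t),r(t),t)$, where
\[
  \cJ(\phi,r,t)=\int F(x,\phi,\nabla\phi,r,t)\dd x,\qquad F(x,z,p,r,t)=\Psi\big((x,z)-r\nu(p),p,t\big)Q(p).
\]
The function $F$ is $C^2$. For bounded $r$ it has bounded support in $x$; in the case $\Psi=\Psi(p)$ we integrate over $\T^n$ instead.

\emph{Step 1: An It\^o formula in coordinates.}
Let $u_\delta$ be the spatial mollification of $u$; compare \cite[Appendix A]{DHR}. Then $\mathrm{d}u_\delta=b_\delta\dd t+g_\delta\dd W$, where $b_\delta$ and $g_\delta$ are the mollifications of $b=\bar a(\nabla u):\hess u$ and $g=\sigma Q(\nabla u)$. For each $x$ we apply the finite-dimensional It\^o formula to $F(x,u_\delta,\nabla u_\delta,r,t)$. We integrate over $x$ and write the term $\int F_p\cdot\nabla b_\delta$ as $-\int\dv(F_p)\,b_\delta$.

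Almost surely, on $(t_1,\tau)\times\T^n$, the functions $u_\delta$, $\nabla u_\delta$ and $g_\delta$ are bounded and converge almost everywhere, while $\hess u_\delta$, $b_\delta$ and $\nabla g_\delta$ converge in $L^2$. The drift is at most quadratic in the last three quantities and the martingale coefficient is at most linear. So the drift converges in $L^1(t_1,\tau)$ and the martingale coefficient converges in $L^2(t_1,\tau)$. Also $\cJ(u_\delta(t),r(t),t)\to\cI(t)$ for every $t$. Hence $\cI$ is continuous and
\[
  \mathrm{d}\cI=\cD(u,r,t)\dd t+\mathcal N(u,r,t)\dd W .
\]
Here $\cD(\phi,r,t)$ and $\mathcal N(\phi,r,t)$ are integrals of polynomials in $\hess\phi$ of degree at most two and one, whose coefficients are continuous in $(x,\phi,\nabla\phi,r,t)$.

\emph{Step 2: Identification of the coefficients.}
The expressions claimed in the lemma have the same structure. Both they and $\cD$, $\mathcal N$ are continuous under $H^2$-convergence with uniformly bounded gradients, so it suffices to compare them for smooth $\phi$. Put $j(s)=\cJ(S_s\phi,r+s,t)$. At $s=0$ we have $\partial_sS_s\phi=Q$ and $\partial_s^2S_s\phi=v\cdot\hess\phi\,v$. By the definition of $\bar a$, the chain rule therefore gives
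\[
  \mathcal N=\sigma j'(0),\qquad\cD=\partial_t\cJ+\mathrm D_\phi\cJ\big[a(\nabla\phi):\hess\phi\big]+\frac{\sigma^2}2j''(0).
\]
The first two terms of $\cD$ form the derivative of $\int_\Gamma\Psi\dd\cH^n$ along the mean curvature flow for fixed $r$. By \eqref{eq:mcf} and $\int_\Gamma\Delta_\Gamma\Psi\dd\cH^n=0$, this derivative equals $\int_\Gamma(\cL\Psi-H^2\Psi)\dd\cH^n$.

Replacing $(X,r)$ by $(X+s\nu,r+s)$ changes neither $Y$ nor $p$. Hence
\[
  j(s)=\int_\Gamma\Psi\det(\Id-sA)\dd\cH^n .
\]
This gives $j'(0)=-\int_\Gamma H\Psi\dd\cH^n$ and $j''(0)=\int_\Gamma(H^2-|A|^2)\Psi\dd\cH^n$.
\end{proof}

\section{Affine approximation and paraproducts}\label{sec:real}

The first lemma is a weak form of the quantitative differentiability of Lipschitz functions, see \cite{Dor,BJLPS}. We include the short proof.

\begin{lemma}\label{lem:affine}
For every $\eps>0$ there is $N=N(n,\eps)$ with the following property. Let $f$ be Lipschitz on $[0,1]^n$ with $|\nabla f-p_0|\le\rho$. Then for all but at most $N$ integers $i\ge1$ there are a ball $B_{3\ell}(x_1)\subset[0,1]^n$, with $\ell=2^{-i}$, and a vector $q$, which is an average of $\nabla f$, such that
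\[
  \osc_{B_{3\ell}(x_1)}\big(f(x)-q\cdot x\big)\le\eps\rho\ell .
\]
\end{lemma}

\begin{proof}
We may assume $p_0=0$ and $\rho=1$. Let $\Pi_k$ denote averaging over the dyadic cubes of side $2^{-k}$. There is $m\in\N$ such that every $h$ on $[0,1]^n$ with $|\nabla h|\le2$ and $\|\Pi_m\nabla h\|_{L^2}\le1/m$ satisfies $\osc h\le\eps/8$. Indeed, a sequence of counterexamples $h_m$ with $h_m(0)=0$ would satisfy $\nabla h_m\rightharpoonup0$, and would thus converge uniformly to zero by the Arzel\`a--Ascoli theorem.

By the orthogonality of martingale differences,
\[
  \sum_{k\ge0}\|\Pi_{k+m}\nabla f-\Pi_k\nabla f\|_{L^2}^2\le m .
\]
So for all but at most $m^3$ indices $k$ the summand is at most $m^{-2}$. For such $k$ there is a dyadic cube $D$ of side $2^{-k}$ on which the mean of $|\Pi_{k+m}\nabla f-q|^2$ is at most $m^{-2}$, where $q$ is the mean of $\nabla f$ over $D$. Rescaling $D$ to the unit cube gives $\osc_D(f-q\cdot x)\le\eps2^{-k-3}$. Take $i=k+3$, let $x_1$ be the center of $D$, and put $N=m^3+2$.
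\end{proof}

Let $(\Delta_j)_{j\ge-1}$ be an inhomogeneous Littlewood--Paley decomposition on $\T^n$.

\begin{lemma}\label{lem:para}
Let $\beta\in(0,1)$, $s\ge1$ and $F\in C^\infty(\R^n)$. If $f\in H^s(\T^n;\R^n)$ and $\|f\|_{C^\beta}\le M$, then for all $k,l\in\{1,\dots,n\}$
\begin{align*}
  \sum_j4^{j(s+\beta)}\big\|\Delta_jF(f)-\nabla F(f)\cdot\Delta_jf\big\|_2^2&\le C\big(1+\|f\|_{H^s}^2\big),\\
  \sum_j4^{j(s-1+\beta)}\big\|\Delta_j\big(F(f)\partial_kf_l\big)-F(f)\Delta_j\partial_kf_l\big\|_2^2&\le C\big(1+\|f\|_{H^s}^2\big),
\end{align*}
where $C$ depends only on $n,\beta,s,F,M$.
\end{lemma}

\begin{proof}
Let $gh=T_gh+T_hg+R(g,h)$ be Bony's decomposition. We use the following standard estimates from \cite[Sections 2.8 and 2.10]{BCD}, whose proofs apply unchanged on the torus and to vector-valued $f$:
\begin{gather}
  \|F(f)\|_{H^s}+\|F(f)-T_{\nabla F(f)}\cdot f\|_{H^{s+\beta}}\le C(1+\|f\|_{H^s}),\label{eq:p1}\\
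  \|T_hg\|_{H^{s-1+\beta}}\le C\|h\|_{B^{\beta-1}_{\infty,\infty}}\|g\|_{H^s},\label{eq:p2}\\
  \|R(g,h)\|_{H^{s-1+\beta}}\le C\|g\|_{C^\beta}\|h\|_{H^{s-1}},\label{eq:p3}\\
  \|\Delta_jT_gh-g\Delta_jh\|_2\le C2^{-j\beta}\|g\|_{C^\beta}\sum_{|i-j|\le4}\|\Delta_ih\|_2 .\label{eq:p4}
\end{gather}
Here \eqref{eq:p1} combines the composition and paralinearization theorems. The bounds \eqref{eq:p2} and \eqref{eq:p3} require $\beta-1<0$ and $s-1+\beta>0$. The bound \eqref{eq:p4} is the usual commutator estimate, combined with the fact that $g$ differs from its part with frequencies below $2^j$ by $O(2^{-j\beta}\|g\|_{C^\beta})$.

The first assertion follows from \eqref{eq:p1} and \eqref{eq:p4}. For the second, take $g=F(f)$ and $h=\partial_kf_l$, so that $\|g\|_{C^\beta}+\|h\|_{B^{\beta-1}_{\infty,\infty}}\le C$. By \eqref{eq:p1}--\eqref{eq:p3}, the norm of $gh-T_gh$ in $H^{s-1+\beta}$ is at most $C(1+\|f\|_{H^s})$. Applying \eqref{eq:p4} once more finishes the proof.
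\end{proof}

\end{document}
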